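\documentclass{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Levi}{\mathcal{L}}

\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Values omitted by entire maps with separated variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every entire map $\C^{n} \rightarrow \C^{m}$ of the form $\gamma_{1}(t_{1}) +\dotsb +\gamma_{n}(t_{n})$ whose differential is somewhere surjective has dense image, with no assumption on growth. It follows that a formula in entire functions of one variable cannot define a Fatou--Bieberbach map once its constants are made generic. For $m = n = 2$, we also determine which compact sets occur as the set of omitted points on a complex line: they are exactly the sets of zero capacity.
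\end{abstract}

\maketitle

\section{Introduction}

A non-constant entire function of one variable has dense image. This fails in higher dimension. Call a holomorphic map to $\C^{m}$ \emph{dominant} if its differential is surjective at some point. Fatou and Bieberbach discovered the following phenomenon.

\begin{theorem}[{see~\cite{RR1988}}]
\label{theorem:FB}
For each $m \geq 2$, there is an injective, hence dominant, entire map $\C^{m} \rightarrow \C^{m}$ that omits a nonempty open set.
\end{theorem}

Such maps are produced by infinite processes, and one may wonder whether a finite formula can do the same. Call \emph{superposition} a map obtained from the coordinates by finitely many additions, multiplications and substitutions into entire functions of one variable.

\begin{question}
\label{question:main}
Can a dominant superposition omit a nonempty open set?
\end{question}

We have not seen the question printed in this form, but it arises in the model theory of the complex field. An expansion of $\C$ is \emph{quasiminimal} if each definable subset of $\C$ is countable or has countable complement. Theorem~\ref{theorem:FB} shows that entire functions of two variables can destroy this property, and Koiran asked whether functions of one variable always preserve it (see~\cite{W2023}). Dembner recently answered his question, by means of holomorphic approximation.

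\begin{theorem}[\cite{D2026}]
\label{theorem:Dembner}
There is an entire function $f \colon \C \rightarrow \C$ such that $(\C, +, \cdot, f)$ is not quasiminimal.
\end{theorem}

Thus, equations in functions of one variable can be unsolvable for uncountably many parameters, and Question~\ref{question:main} concerns the possible size of this exceptional set. The relation between Fatou--Bieberbach maps and formulas in the exponential function is examined in~\cite{Q2026}. The classical criteria for density, due to Chern and Wu (see~\cite{W1969}), require comparing several characteristic functions of the map.

In this article, we settle Question~\ref{question:main} for maps with separated variables. Recall that a connected Riemann surface is \emph{parabolic} if its only bounded subharmonic functions are the constants. The plane is parabolic, and it remains so after removing a closed discrete set. Hence, the next statement covers both entire and meromorphic curves.

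\begin{theorem}
\label{theorem:dense}
Let $S_{1}, \dotsc, S_{n}$ be parabolic Riemann surfaces, and let $\gamma_{j} \colon S_{j} \rightarrow \C^{m}$ be holomorphic maps. If the map \[ F(t_{1}, \dotsc, t_{n}) = \gamma_{1}(t_{1}) +\dotsb +\gamma_{n}(t_{n}) \] is dominant, then its image contains a dense open subset of $\C^{m}$.
\end{theorem}

For instance, two non-constant entire curves in $\C^{2}$ at positive distance from each other must lie in parallel lines.

Theorem~\ref{theorem:dense} also applies to arbitrary superpositions, provided that we may move their constants. Fix $N \geq n$, a linear map $\Lambda \colon \C^{N} \rightarrow \C^{m}$ and, for $n < j \leq N$, an entire function $\varphi_{j}$ and a linear form $\ell_{j}$ on $\C^{j -1}$. Given $c = (c_{n +1}, \dotsc, c_{N})$, define $\Phi_{c} \colon \C^{n} \rightarrow \C^{m}$ by \[ \Phi_{c}(x_{1}, \dotsc, x_{n}) = \Lambda(x_{1}, \dotsc, x_{N}) \, \text{,} \quad \text{where} \quad x_{j} = \varphi_{j}\bigl( \ell_{j}(x_{1}, \dotsc, x_{j -1}) +c_{j} \bigr) \] for $n < j \leq N$. Every superposition can be written as $\Phi_{0}$, because products can be expressed through squares.

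\begin{corollary}
\label{corollary:generic}
If $\Phi_{0}$ is dominant, then $\Phi_{c}$ has dense image for all $c$ in a dense $G_{\delta}$ subset of $\C^{N -n}$.
\end{corollary}

We next look for an analogue of Picard's theorem. For a single equation in one unknown, the situation has long been understood. The result below completes earlier work of Julia, and Alexander showed that it is sharp~\cite{A1975}. We say that a set is \emph{polar} if it has zero logarithmic capacity.

\begin{theorem}[\cite{T1944}]
\label{theorem:Tsuji}
Let $P$ be an entire function on $\C^{2}$. The set of $z \in \C$ for which $P(z, \cdot)$ has no zero is polar or has discrete complement.
\end{theorem}

No such statement holds for two general equations in two unknowns, by Theorem~\ref{theorem:FB}. We obtain one when the variables are separated.

\begin{theorem}
\label{theorem:polar}
Let $F(s, t) = \gamma_{1}(s) +\gamma_{2}(t)$, with $\gamma_{1}, \gamma_{2} \colon \C \rightarrow \C^{2}$ entire, and let $\ell \subset \C^{2}$ be a complex line. Then $\ell \setminus F(\C^{2})$ is polar, or it contains all but countably many points of some real line. In particular, it is polar whenever it is bounded.
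\end{theorem}

For compact sets, there is no further restriction.

\begin{theorem}
\label{theorem:example}
Let $E$ be a compact polar subset of a complex line $\ell \subset \C^{2}$. There are entire curves $\gamma_{1}, \gamma_{2} \colon \C \rightarrow \C^{2}$ such that $F(s, t) = \gamma_{1}(s) +\gamma_{2}(t)$ is dominant and $\ell \setminus F(\C^{2}) = E$.
\end{theorem}

\begin{remark}
Taking $E$ uncountable, we recover the negative answer to Koiran's question. This consequence is due to Dembner, as is the use of approximation to obtain it. The purpose of Theorem~\ref{theorem:example} is to prescribe the omitted set exactly, and so to provide the converse of Theorem~\ref{theorem:polar} for compact sets.
\end{remark}

\begin{remark}
We do not answer Question~\ref{question:main} in full: Corollary~\ref{corollary:generic} says nothing about a given value of $c$. We also do not know whether the second alternative of Theorem~\ref{theorem:polar} can occur when $\ell \cap F(\C^{2})$ is uncountable.
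\end{remark}

Section~\ref{section:dense} contains the proofs of Theorem~\ref{theorem:dense} and Corollary~\ref{corollary:generic}, which rest on a local maximum property. Theorem~\ref{theorem:polar} is proved in Section~\ref{section:polar} by potential theory, and Theorem~\ref{theorem:example} in Section~\ref{section:example} by successive perturbations. The three sections are independent.

\section{Proof of Theorem~\ref{theorem:dense}}
\label{section:dense}

Given a smooth real function $\rho$ on an open subset of $\C^{m}$, we write \[ \Levi_{p} \rho(\xi) = \sum_{j, k} \frac{\partial^{2} \rho}{\partial z_{j} \partial \overline{z}_{k}}(p) \, \xi_{j} \overline{\xi}_{k} \] for its Levi form at $p$. All subspaces and codimensions are complex.

The idea is to show that the closure of a sum of $k$ independent curves obeys the same local maximum principle as an analytic set of dimension $k$. We argue by induction on $k$. If the principle fails at a point $p$, then the Liouville property of $S_{j}$ forces the closure to contain every translate of $\gamma_{j}$ through $p$. These translates point in too many directions for a maximum to occur at $p$.

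\subsection{Concave sets}

Let $1 \leq k \leq m$. A \emph{$k$-test function} at $p \in \C^{m}$ is a smooth real function $\rho$, defined near $p$, such that $\Levi_{p} \rho$ is positive definite on some subspace of codimension $k -1$. A closed set $H \subseteq \C^{m}$ is \emph{$k$-concave} if there is no $k$-test function at a point $p \in H$ whose restriction to $H$ has a local maximum at $p$. We agree that every closed set is $0$-concave. This is a form of the local maximum property studied by S\l{}odkowski~\cite{S1986}. We prove everything that we need about it.

Observe that $\rho -\varepsilon \lvert z -p \rvert^{2}$ is still a $k$-test function at $p$ when $\varepsilon > 0$ is small, and that it has the same differential at $p$ as $\rho$. So local maxima can always be made strict.

\begin{lemma}
\label{lemma:basic}
Let $H \subseteq \C^{m}$ be closed and nonempty.
\begin{enumerate}
\item If $H$ is $m$-concave, then $H = \C^{m}$.
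\item If $H$ lies in an affine subspace $A$ of dimension at least $k$ and is $k$-concave in $A$, then it is $k$-concave in $\C^{m}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $c \notin H$, and let $p$ be a point of $H$ nearest to $c$. The function $\lvert z -c \rvert^{-2}$ attains its maximum on $H$ at $p$, and its Levi form at $p$ is positive in the direction $p -c$. So $H$ is not $m$-concave. For the second assertion, it is enough to note that a $k$-test function at a point of $A$ restricts to a $k$-test function on $A$.
\end{proof}

\subsection{Addition of one curve}

Parabolicity is used only in the next lemma.

\begin{lemma}
\label{lemma:oneCurve}
Let $0 \leq k < m$, let $H \subseteq \C^{m}$ be $k$-concave, and let $\gamma \colon S \rightarrow \C^{m}$ be holomorphic, with $S$ parabolic. Let $H^{\prime}$ be the closure of $H +\gamma(S)$. If $\rho$ is a $(k +1)$-test function at $p \in H^{\prime}$ and $\rho \vert_{H^{\prime}}$ has a strict local maximum at $p$, then $p -\gamma(t) \in H$ for every $t \in S$.
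\end{lemma}

\begin{proof}
Choose a subspace $T$ of codimension $k$ and a ball $B$ centered at $p$ such that $\Levi_{z} \rho$ is positive definite on $T$ for all $z \in \overline{B}$, and such that $p$ is the only maximum point of $\rho$ on $H^{\prime} \cap \overline{B}$. Put $M = \rho(p)$, and pick $M^{\prime} < M$ such that $\rho \leq M^{\prime}$ on $H^{\prime} \cap \partial B$. For $t \in S$, set \[ \sigma(t) = \max\Bigl( \lbrace M^{\prime} \rbrace \cup \bigl\lbrace \rho(z) : z \in \overline{B}, \ z -\gamma(t) \in H \bigr\rbrace \Bigr) \, \text{.} \] As $H$ is closed, $\sigma$ is upper semicontinuous. It takes its values in $[M^{\prime}, M]$, and its supremum is $M$ because $p \in H^{\prime}$.

We claim that $\sigma$ is subharmonic. If not, then on some coordinate disk there is a harmonic function $h$, continuous up to the boundary, such that $\sigma \leq h$ on the boundary and $\sigma > h$ somewhere inside. Put $\phi = h -\varepsilon \lvert t \rvert^{2}$. For small $\varepsilon > 0$, the function $\sigma -\phi$ attains its maximum at an interior point $t_{0}$.

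If $\sigma(t_{0}) = M^{\prime}$, then $\phi$ has a local minimum at $t_{0}$, since $\sigma \geq M^{\prime}$. This is impossible, as $\Delta \phi < 0$. Hence, $\sigma(t_{0}) = \rho(z_{0}) > M^{\prime}$ for some $z_{0} \in \overline{B}$ with $q_{0} = z_{0} -\gamma(t_{0}) \in H$, and $z_{0} \in B$ by the choice of $M^{\prime}$. Consequently, the function \[ w(q, t) = \rho\bigl( q +\gamma(t) \bigr) -\phi(t) \] has a local maximum on $H \times S$ at $(q_{0}, t_{0})$. Put $e = \gamma^{\prime}(t_{0})$.

If $e \in T$, then $\partial_{t} \partial_{\overline{t}} w(q_{0}, t_{0}) = \Levi_{z_{0}} \rho(e) +\varepsilon > 0$, which cannot happen at a local maximum of $w(q_{0}, \cdot)$. Therefore, $e \notin T$, and in particular $k \geq 1$. Take a linear form $\lambda$ that vanishes on $T$ and satisfies $\lambda(e) = -1$, and define \[ \widetilde{\rho}(q) = w\bigl( q, t_{0} +\lambda(q -q_{0}) \bigr) \, \text{.} \] Then $\widetilde{\rho} \vert_{H}$ has a local maximum at $q_{0}$. For $\xi \in T$ and $c \in \C$, the chain rule gives \[ \Levi_{q_{0}} \widetilde{\rho}(\xi +c e) = \Levi_{z_{0}} \rho(\xi) +\varepsilon \lvert c \rvert^{2} \, \text{.} \] This form is positive definite on $T \oplus \C e$, which has codimension $k -1$. As $H$ is $k$-concave, we have reached a contradiction, and the claim follows.

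Since $S$ is parabolic, $\sigma$ is identically equal to $M$. So, for each $t \in S$, there is $z \in \overline{B}$ such that $z -\gamma(t) \in H$ and $\rho(z) = M$. This point belongs to $H^{\prime}$, and hence it is $p$.
\end{proof}

\subsection{Sums of independent curves}

We now carry out the induction.

\begin{lemma}
\label{lemma:sum}
Let $\gamma_{j} \colon S_{j} \rightarrow \C^{m}$, for $1 \leq j \leq k$, be holomorphic maps on parabolic Riemann surfaces. Suppose that $\gamma_{1}^{\prime}(t_{1}), \dotsc, \gamma_{k}^{\prime}(t_{k})$ are linearly independent for some $t_{1}, \dotsc, t_{k}$. Then the closure $H$ of $\gamma_{1}(S_{1}) +\dotsb +\gamma_{k}(S_{k})$ is $k$-concave.
\end{lemma}

\begin{proof}
There is nothing to prove for $k = 0$. Let $k \geq 1$, and assume the statement for $k -1$ curves in every dimension. The set $H$ lies in a translate of the span of all the vectors $\gamma_{j}^{\prime}(t)$. By Lemma~\ref{lemma:basic}, we may assume that this span is $\C^{m}$. Let $H_{j}$ be the closure of the sum of the curves other than $\gamma_{j}$. It is $(k -1)$-concave, and $H$ is the closure of $H_{j} +\gamma_{j}(S_{j})$.

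We first prove the following assertion.
\begin{equation}
\label{equation:critical}
\parbox{0.85\linewidth}{If $\rho$ is a $k$-test function at $p \in H$ and $\rho \vert_{H}$ has a local maximum at $p$, then $d\rho_{p} = 0$.}
\end{equation}
We may suppose that the maximum is strict. Lemma~\ref{lemma:oneCurve} then gives $p -\gamma_{j}(t) \in H_{j}$ for all $j$ and all $t \in S_{j}$. Hence, the curve \[ \tau \mapsto p -\gamma_{j}(t) +\gamma_{j}(\tau) \] lies in $H$, and it passes through $p$ at $\tau = t$. It follows that $d\rho_{p}$ vanishes on the complex line $\C \gamma_{j}^{\prime}(t)$. These lines span $\C^{m}$, which yields~\eqref{equation:critical}.

Now suppose that $H$ is not $k$-concave, and take $\rho$ and $p$ as in~\eqref{equation:critical}. After subtracting $\varepsilon \lvert z -p \rvert^{2}$ for a suitable small $\varepsilon > 0$, we may assume that the maximum is strict and that $p$ is a nondegenerate critical point of $\rho$. Choose a ball $B$ centered at $p$ such that
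\begin{itemize}
\item $p$ is the only maximum point of $\rho$ on $H \cap \overline{B}$,
\item $\rho$ is a $k$-test function at every point of a neighborhood of $\overline{B}$, and it has no other critical point there.
\end{itemize}
For all small $c \in \C^{m}$, the function $z \mapsto \rho(z -c)$ attains its maximum over $H \cap \overline{B}$ at some point $z_{c} \in B$. By~\eqref{equation:critical}, the point $z_{c} -c$ is critical for $\rho$, so $p +c = z_{c} \in H$. Thus, $H$ is a neighborhood of $p$, and $\rho$ has an unconstrained local maximum at $p$. This is absurd, since $\Levi_{p} \rho$ is positive definite on a subspace of dimension $m -k +1 \geq 1$.
\end{proof}

\subsection{Proofs of the theorem and of its corollary}

\begin{proof}[Proof of Theorem~\ref{theorem:dense}]
Since $F$ is dominant, we may renumber the curves so that $\gamma_{1}, \dotsc, \gamma_{m}$ satisfy the hypothesis of Lemma~\ref{lemma:sum}. By Lemmas~\ref{lemma:sum} and~\ref{lemma:basic}, the set $\gamma_{1}(S_{1}) +\dotsb +\gamma_{m}(S_{m})$ is dense in $\C^{m}$. The image of $F$ contains a translate of it, and so is dense too. Finally, the points at which $dF$ is surjective form a dense open subset of $S_{1} \times \dotsb \times S_{n}$. Their image under $F$ is open, and it is dense in the image of $F$.
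\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary:generic}]
Given $x \in \C^{n}$ and $t = (t_{n +1}, \dotsc, t_{N})$, put \[ x_{j} = \varphi_{j}(t_{j}) \quad \text{and} \quad c_{j} = t_{j} -\ell_{j}(x_{1}, \dotsc, x_{j -1}) \quad \text{for} \quad n < j \leq N \, \text{.} \] The map $(x, t) \mapsto (x, c)$ is a triangular automorphism of $\C^{N}$, and \[ G(x, t) = \bigl( \Lambda(x_{1}, \dotsc, x_{N}), c \bigr) = \bigl( \Phi_{c}(x), c \bigr) \, \text{.} \] The first expression shows that $G$ has separated variables. The second shows that $G$ is dominant, because $\Phi_{0}$ is. By Theorem~\ref{theorem:dense}, the image of $G$ is dense. Hence, for each ball $B \subset \C^{m}$, the open set of parameters $c$ such that $\Phi_{c}(\C^{n})$ meets $B$ is dense. It remains to intersect these sets over a countable basis of balls.
\end{proof}

\section{Proof of Theorem~\ref{theorem:polar}}
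\label{section:polar}

After an affine change of coordinates, we have $\ell = \C \times \lbrace 0 \rbrace$, which we identify with $\C$. Write $\gamma_{1} = (a, u)$ and $\gamma_{2} = (-b, -v)$, and put \[ X = \bigl\lbrace (s, t) \in \C^{2} : u(s) = v(t) \bigr\rbrace \quad \text{and} \quad z = a(s) -b(t) \, \text{.} \] The set to be studied is $E = \C \setminus z(X)$. If $u$ or $v$ is constant, then $X$ is empty, equal to $\C^{2}$, or a countable union of lines. By Picard's theorem, $E$ then has at most one point or has countable complement. From now on, we assume that neither $u$ nor $v$ is constant.

Let $Y$ be the normalization of the union of the irreducible components of the curve $X$ on which $z$ is not constant. It is a Riemann surface, possibly disconnected or empty. The functions $s$, $t$ and $z$ are non-constant on each of its components, and the map $(s, t) \colon Y \rightarrow \C^{2}$ is proper. The set $K = \C \setminus z(Y)$ is closed, it contains $E$, and $K \setminus E$ is countable. Let $K^{*}$ be the set of points all of whose neighborhoods meet $K$ in a non-polar set. Then $K^{*}$ is closed and $K \setminus K^{*}$ is polar.

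We shall prove that $K^{*}$ is symmetric about each of its boundary points. Here is the mechanism. Near such a point $p$, there are parts of $Y$ on which $z -p$ is very small. Adding $z -p$ to a function therefore does not prevent it from hitting a non-polar set, while it replaces a branch of one curve by a branch of the other. Two such exchanges turn $2 p -z$ into $z$.

We call \emph{test measure} a probability measure $\mu$ with compact support in $K^{*}$ whose potential $U_{\mu}(w) = \int \log \lvert w -\zeta \rvert \, d\mu(\zeta)$ is finite and continuous on $\C$. Every non-polar compact set carries a measure with such a potential (see~\cite[Section~I.6]{ST1997}). Hence, every disk centered on $K^{*}$ contains the support of a test measure. A test measure gives no mass to polar sets. So its support meets each neighborhood of each of its points in a non-polar set.

\subsection{A maximum principle}

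The next lemma remains true with $s$ and $t$ interchanged.

\begin{lemma}
\label{lemma:max}
Let $\Omega \subset \C$ be a bounded open set. Let $\chi$ be a function that is continuous and bounded above on $s^{-1}(\overline{\Omega}) \subseteq Y$ and subharmonic on $s^{-1}(\Omega)$. If $\chi \leq 0$ on $s^{-1}(\partial \Omega)$, then $\chi \leq 0$ everywhere.
\end{lemma}

\begin{proof}
Choose $t_{0}$ such that $v(t_{0}) \notin u(\overline{\Omega})$. There is $c > 0$ such that $\lvert t -t_{0} \rvert \geq c$ on $s^{-1}(\overline{\Omega})$. For $\varepsilon > 0$, the function $\chi -\varepsilon \log\bigl( \lvert t -t_{0} \rvert/c \bigr)$ is subharmonic on $s^{-1}(\Omega)$, is at most $0$ on $s^{-1}(\partial \Omega)$, and tends to $-\infty$ at infinity. By the usual maximum principle, it is at most $0$. We conclude by letting $\varepsilon \rightarrow 0$.
\end{proof}

\subsection{Exchange of branches}

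A \emph{first branch} on a disk $V$ is a function $a \circ u^{-1}$, where $u^{-1}$ is a holomorphic right inverse of $u$ on $V$. A \emph{second branch} is a function $b \circ v^{-1}$ of the same kind. A holomorphic function on a disk \emph{hits} a test measure $\mu$ if it is non-constant and takes a value in $\supp \mu$. It then takes such values at uncountably many points.

\begin{lemma}
\label{lemma:exchange}
Let $p \in \partial K^{*}$, let $\mu$ be a test measure, and let $h$ be a holomorphic function on a disk $V$ that hits $\mu$.
\begin{enumerate}
\item For each first branch $\alpha$ on $V$, there is a second branch $\beta$ on a smaller disk such that $h +\alpha -\beta -p$ hits $\mu$.
\item For each second branch $\beta$ on $V$, there is a first branch $\alpha$ on a smaller disk such that $h +\alpha -\beta -p$ hits $\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
The two statements have the same proof, so we treat the first. Shrinking $V$, we may assume that $h$ and the inverse $u^{-1}$ defining $\alpha$ are holomorphic near $\overline{V}$. Put $\Omega = u^{-1}(V)$ for this inverse, and define \[ k = h \circ u \ \text{ on } \overline{\Omega} \, \text{,} \qquad \phi = k(s) +z -p \ \text{ on } s^{-1}(\overline{\Omega}) \subseteq Y \, \text{.} \] It suffices to find a point of $s^{-1}(\Omega)$ near which $\phi$ is non-constant and at which its value lies in $\supp \mu$. Indeed, there are then uncountably many such points. At one of them, $u(s)$ is not a critical value of $v$, and this point provides $\beta$. Suppose that there is no such point, and write $U = U_{\mu}$. Then $U \circ \phi$ is harmonic on $s^{-1}(\Omega)$.

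Since $h$ hits $\mu$, the continuous subharmonic function $U \circ k$ is not harmonic on $\Omega$. Let $P$ be the harmonic function with the same boundary values, and put $C = \max (P -U \circ k)$. There are $\eta > 0$ and a closed disk $\overline{D}(s_{1}, r) \subset \Omega$ on which $P -U \circ k \geq 3 \eta$. Choose $\delta > 0$ such that \[ \lvert U \circ \phi -U \circ k(s) \rvert \leq \eta \quad \text{wherever} \quad s \in \overline{\Omega} \text{ and } \lvert z -p \rvert \leq \delta \, \text{.} \]

Take a test measure supported in $D(p, \delta)$, and let $\omega$ be its Green potential in this disk, extended by $0$ outside. The function $\omega$ is continuous on $\C$ and positive in the disk. Since $z$ omits $K^{*}$ on $Y$, the function $\omega \circ z$ is subharmonic on $Y$ and harmonic where $\lvert z -p \rvert < \delta$. Moreover, $z(Y)$ meets $D(p, \delta)$, because $p \in \partial K^{*}$ and $K \setminus K^{*}$ is polar. We may therefore multiply $\omega$ by a positive constant so that
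\begin{equation}
\label{equation:sup}
\sup_{Y} \omega \circ z = 1 \, \text{.}
\end{equation}

On the part of $s^{-1}(\overline{\Omega})$ where $\lvert z -p \rvert \leq \delta$, consider \[ \chi = P(s) -U \circ \phi -\eta -C (1 -\omega \circ z) \, \text{.} \] This function is bounded, and it is harmonic where $s \in \Omega$ and $\lvert z -p \rvert < \delta$. We have $\chi \leq 0$ where $\lvert z -p \rvert = \delta$, by the choice of $C$, and also where $s \in \partial \Omega$, by the choice of $P$. Applying Lemma~\ref{lemma:max} to $\max(\chi, 0)$, extended by $0$, we get $\chi \leq 0$ throughout. Where $\lvert s -s_{1} \rvert \leq r$, this gives $\eta \leq C (1 -\omega \circ z)$. So, setting $\theta = 1 -\eta/C \in (0, 1)$, we have \[ \omega \circ z \leq \theta \quad \text{at all points of } Y \text{ with } \lvert s -s_{1} \rvert \leq r \, \text{.} \] Now apply Lemma~\ref{lemma:max} over the annulus $r < \lvert s -s_{1} \rvert < R$. There, we obtain \[ \omega \circ z \leq \theta +\frac{\log\bigl( \lvert s -s_{1} \rvert/r \bigr)}{\log(R/r)} \, \text{.} \] Letting $R \rightarrow +\infty$ shows that $\omega \circ z \leq \theta$ on all of $Y$, contrary to~\eqref{equation:sup}.
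\end{proof}

\subsection{Symmetry of the omitted set}

\begin{lemma}
\label{lemma:symmetry}
For every $p \in \partial K^{*}$, we have $2 p -K^{*} = K^{*}$.
\end{lemma}

\begin{proof}
Let $\mu$ be a test measure, and suppose that $2 p -\supp \mu$ meets $z(Y)$. Then $2 p -z$ takes a value in $\supp \mu$ at uncountably many points of $Y$. At one of them, $u(s) = v(t)$ is a critical value of neither $u$ nor $v$. So there are a first branch $\alpha_{1}$ and a second branch $\beta_{1}$, on a common disk, such that \[ h_{0} = 2 p -\alpha_{1} +\beta_{1} \] hits $\mu$. By the first part of Lemma~\ref{lemma:exchange}, there is a second branch $\beta_{2}$ such that \[ h_{1} = h_{0} +\alpha_{1} -\beta_{2} -p = p +\beta_{1} -\beta_{2} \] hits $\mu$. By the second part, there is a first branch $\alpha_{2}$ such that \[ h_{2} = h_{1} +\alpha_{2} -\beta_{1} -p = \alpha_{2} -\beta_{2} \] hits $\mu$. But $h_{2}$ is the function $z$ on a piece of $X$. As it is not constant, its values lie in $z(Y)$, which is disjoint from $\supp \mu$. This is a contradiction.

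Hence, $2 p -\supp \mu \subseteq K$. This set is non-polar near each of its points, so it lies in $K^{*}$. The union of the supports of the test measures is dense in $K^{*}$, and therefore $2 p -K^{*} \subseteq K^{*}$. Equality holds because the reflection is an involution.
\end{proof}

\subsection{Proof of the theorem}

\begin{proof}[Proof of Theorem~\ref{theorem:polar}]
If $K^{*} = \varnothing$, then $K$ is polar, and so is $E$. Otherwise, since $K^{*} \setminus E$ is countable, it is enough to show that $K^{*}$ contains a real line. We may assume that $K^{*} \neq \C$. Then $\partial K^{*}$ is nonempty, and it has no isolated point because $K^{*}$ is closed and has none. By Lemma~\ref{lemma:symmetry}, the set $K^{*}$ is invariant under translation by $2 (p -p^{\prime})$ for all $p, p^{\prime} \in \partial K^{*}$. The translations that preserve $K^{*}$ thus form a closed subgroup of $\C$ that is not discrete. Such a subgroup contains a real line, and hence so does $K^{*}$.
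\end{proof}

\section{Proof of Theorem~\ref{theorem:example}}
\label{section:example}

We again identify $\ell$ with $\C \times \lbrace 0 \rbrace$ and with $\C$. We may assume that $E \neq \varnothing$. We write $D_{r} = D(0, r)$, and we look for $F$ in the form $f(s) -g(t)$. A \emph{regular preimage} of a point is a preimage at which the Jacobian does not vanish.

The curves $f$ and $g$ are extended in turn to larger and larger disks. At each step, the new part of one curve must avoid the translates by $E$ of a compact piece of the other. These translates are thin enough for the following result of Forstneri\v{c} and Ritter to apply. We state only the case that we need.

\begin{theorem}[{\cite[Theorem~15]{FR2014}}]
\label{theorem:FR}
Let $L \subset \C^{2}$ be compact and polynomially convex, and let $A \subset \C$ be a finite union of disjoint closed disks. Let $f$ be a holomorphic map from a neighborhood of $A$ to $\C^{2}$ such that $f(\partial A) \cap L = \varnothing$. Then $f$ is a uniform limit on $A$ of entire curves that map $\C \setminus A$ into $\C^{2} \setminus L$.
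\end{theorem}

\subsection{Translates of a polynomial curve}

\begin{lemma}
\label{lemma:thin}
Let $g = (b, v) \colon \C \rightarrow \C^{2}$ be a polynomial map with $v$ non-constant, and put $\Sigma = g(\C) +E$.
\begin{enumerate}
\item The set $\Sigma$ is closed, has empty interior, and contains the polynomial hull of each of its compact subsets.
\item For each entire curve $f$, the set $f^{-1}(\Sigma)$ is polar or equal to $\C$.
\item For each $z \in \C \setminus E$, the set $g(\C) +z$ is not contained in $\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Evans's theorem (see~\cite[Section~5.5]{R1995}), there is a probability measure on $E$ whose logarithmic potential $U$ equals $-\infty$ exactly on $E$. This potential is continuous as a map from $\C$ to $[-\infty, +\infty)$. Counting the roots with multiplicity, define \[ W(x, y) = \sum_{v(t) = y} U\bigl( x -b(t) \bigr) \, \text{.} \] Then $W \colon \C^{2} \rightarrow [-\infty, +\infty)$ is continuous. It is plurisubharmonic off finitely many lines, hence everywhere, and $\Sigma = \lbrace W = -\infty \rbrace \neq \C^{2}$. The first two assertions follow, since polynomial hulls coincide with plurisubharmonic hulls (see~\cite[Theorem~4.3.4]{H1990}).

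Suppose that $g(\C) +z \subseteq \Sigma$. Let $\beta_{1}, \dotsc, \beta_{d}$ be the branches of $b \circ v^{-1}$ over a disk of regular values of $v$. For some $j$, the function $\beta_{1} +z -\beta_{j}$ maps a non-polar set into $E$, and so it equals a constant $e \in E$. The irreducible algebraic curves $g(\C)$ and $g(\C) +(z -e)$ then share a germ, and hence they coincide. As $v$ has finite fibers, this forces $z = e$, so $z \in E$.
\end{proof}

\subsection{Extension of one curve}

\begin{lemma}
\label{lemma:step}
Let $f, g$ be entire curves and $r_{1}, r_{2} > 0$ be such that $f(\overline{D}_{r_{1}}) -g(\overline{D}_{r_{2}})$ is disjoint from $E$. Let $Q \subset \C \setminus E$ be compact. Then there are entire curves $\widetilde{f}$ and $\widetilde{g}$, arbitrarily close to $f$ on $\overline{D}_{r_{1}}$ and to $g$ on $\overline{D}_{r_{2}}$ respectively, such that
\begin{itemize}
\item $\widetilde{f}(\C) -\widetilde{g}(\overline{D}_{r_{2}})$ is disjoint from $E$,
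\item for some $R > 0$, each point of $Q$ has a regular preimage in $D_{R} \times D_{r_{2}}$ under the map $\widetilde{f}(s) -\widetilde{g}(t)$.
\end{itemize}
\end{lemma}

\begin{proof}
The hypothesis is stable under small perturbations. Choose a polynomial map $\widetilde{g} = (b, v)$ close to $g$, with $v$ non-constant, and put \[ \Sigma = \widetilde{g}(\C) +E \quad \text{and} \quad L = \widetilde{g}(\overline{D}_{r_{2}}) +E \, \text{.} \] After adding a small constant to $f$, we have $f(0) \notin \Sigma$. By Lemma~\ref{lemma:thin}, the closed set $f^{-1}(\Sigma)$ is polar, so it misses almost every circle centered at $0$. We can thus find $r > r_{1}$ such that \[ f(\overline{D}_{r}) \cap L = \varnothing \quad \text{and} \quad f(\partial D_{r}) \cap \Sigma = \varnothing \, \text{.} \]

By Lemma~\ref{lemma:thin} again, for each $z \in Q$, there is $t \in D_{r_{2}}$ such that $v^{\prime}(t) \neq 0$ and $\widetilde{g}(t) +z \notin \Sigma$. By compactness, $Q$ is covered by finitely many disks $D(z_{j}, \rho_{j}) \subset \ell$ for which there are points $t_{j} \in D_{r_{2}}$ satisfying \[ v^{\prime}(t_{j}) \neq 0 \quad \text{and} \quad \bigl( \widetilde{g}(t_{j}) +\overline{D}(z_{j}, 2 \rho_{j}) \bigr) \cap \Sigma = \varnothing \, \text{.} \] Choose disks $\overline{D}(s_{j}, 2 \rho_{j})$ that are disjoint from each other and from $\overline{D}_{r}$, and let $A$ be the union of all these disks, including $\overline{D}_{r}$. Define $f_{*} = f$ near $\overline{D}_{r}$ and \[ f_{*}(s) = \widetilde{g}(t_{j}) +(z_{j} +s -s_{j}, 0) \quad \text{near} \quad \overline{D}(s_{j}, 2 \rho_{j}) \, \text{.} \] Then $f_{*}(A)$ misses $L$. Also, $f_{*}(\partial A)$ misses $\Sigma$, and hence it misses the polynomial hull $\widehat{L}$. Theorem~\ref{theorem:FR} provides an entire curve $\widetilde{f}$, as close to $f_{*}$ on $A$ as we wish, that maps $\C \setminus A$ outside $\widehat{L}$. If the approximation is close enough, then $\widetilde{f}(\C) \cap L = \varnothing$, which is the first condition.

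Each $z \in \overline{D}(z_{j}, \rho_{j})$ has the regular preimage $(s_{j} +z -z_{j}, t_{j})$ under $f_{*}(s) -\widetilde{g}(t)$. By the inverse function theorem and compactness, these preimages persist when $f_{*}$ is replaced by a sufficiently close $\widetilde{f}$. This gives the second condition.
\end{proof}

\subsection{Proof of the theorem}

\begin{proof}[Proof of Theorem~\ref{theorem:example}]
Write $\C \setminus E$ as the union of an increasing sequence of compact sets $(Q_{k})_{k \geq 0}$, with $Q_{0} = \varnothing$. Say that a pair $(f, g)$ of entire curves has the property $(\Pi_{k, r})$ if the map $F(s, t) = f(s) -g(t)$ satisfies the following two conditions:
\begin{itemize}
\item $F(\overline{D}_{r} \times \overline{D}_{r}) \cap E = \varnothing$,
\item each point of $Q_{k}$ has a regular preimage in $D_{r} \times D_{r}$.
\end{itemize}
As $E$ and $Q_{k}$ are compact, this property is stable under small uniform perturbations of $f$ and $g$ on $\overline{D}_{r}$.

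We construct pairs $(f_{k}, g_{k})$ and positive numbers $r_{k}$ and $\varepsilon_{k}$ such that, for all $k \geq 0$,
\begin{enumerate}
\item\label{item:stable} every pair within $\varepsilon_{k}$ of $(f_{k}, g_{k})$ on $\overline{D}_{r_{k}}$ has the property $(\Pi_{k, r_{k}})$,
\item\label{item:close} $(f_{k +1}, g_{k +1})$ is within $\varepsilon_{k}/2$ of $(f_{k}, g_{k})$ on $\overline{D}_{r_{k}}$,
\item\label{item:radii} $r_{k +1} \geq r_{k} +1$ and $\varepsilon_{k +1} \leq \varepsilon_{k}/2$.
\end{enumerate}
Start from the constant curves $f_{0} = (0, 1)$ and $g_{0} = (0, 0)$, with $r_{0} = 1$ and $\varepsilon_{0} = 1/4$. Suppose that the data of index $k$ have been chosen. Apply Lemma~\ref{lemma:step} to $f_{k}$ and $g_{k}$, with both radii equal to $r_{k}$ and with $Q = Q_{k +1}$. This yields $\widetilde{f}$, $\widetilde{g}$ and $R$. Put $r_{k +1} = \max(R, r_{k} +1)$.

The set $\widetilde{g}(\overline{D}_{r_{k}}) -\widetilde{f}(\overline{D}_{r_{k +1}})$ is disjoint from $-E$. So we may apply Lemma~\ref{lemma:step} a second time, with the two curves interchanged, with $-E$ in place of $E$ and with $Q = \varnothing$. We obtain $f_{k +1}$, close to $\widetilde{f}$ on $\overline{D}_{r_{k +1}}$, and $g_{k +1}$, close to $\widetilde{g}$ on $\overline{D}_{r_{k}}$, such that $f_{k +1}(\overline{D}_{r_{k +1}}) -g_{k +1}(\C)$ is disjoint from $E$. If both approximations are close enough, then~\eqref{item:close} holds and the regular preimages of the points of $Q_{k +1}$ persist. The new pair then has the property $(\Pi_{k +1, r_{k +1}})$, and we choose $\varepsilon_{k +1}$ so small that~\eqref{item:stable} and~\eqref{item:radii} hold.

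By~\eqref{item:close} and~\eqref{item:radii}, the pairs $(f_{k}, g_{k})$ converge locally uniformly to a pair $(f, g)$ of entire curves, which is within $\varepsilon_{k}$ of $(f_{k}, g_{k})$ on $\overline{D}_{r_{k}}$ for every $k$. By~\eqref{item:stable}, it has all the properties $(\Pi_{k, r_{k}})$. Therefore, $f(s) -g(t)$ omits $E$, and every point of $\ell \setminus E$ has a regular preimage. In particular, this map is dominant, and we can take $\gamma_{1} = f$ and $\gamma_{2} = -g$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A1975}
H.~Alexander, \emph{On a problem of Julia}, Duke Math. J. \textbf{42} (1975), 327--332.

\bibitem{D2026}
S.~Dembner, \emph{An entire function that violates quasiminimality}, preprint (2026), arXiv:2610.08071.

\bibitem{Q2026}
\emph{A Fatou--Bieberbach definition of the reals that does not come from exponential quotients}, preprint (2026), arXiv:2612.11794.

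\bibitem{FR2014}
F.~Forstneri\v{c} and T.~Ritter, \emph{Oka properties of ball complements}, Math. Z. \textbf{277} (2014), 325--338.

\bibitem{H1990}
L.~H\"{o}rmander, \emph{An introduction to complex analysis in several variables}, third ed., North-Holland, Amsterdam, 1990.

\bibitem{R1995}
T.~Ransford, \emph{Potential theory in the complex plane}, Cambridge University Press, Cambridge, 1995.

\bibitem{RR1988}
J.-P. Rosay and W.~Rudin, \emph{Holomorphic maps from $\C^{n}$ to $\C^{n}$}, Trans. Amer. Math. Soc. \textbf{310} (1988), 47--86.

\bibitem{ST1997}
E.~B. Saff and V.~Totik, \emph{Logarithmic potentials with external fields}, Springer, Berlin, 1997.

\bibitem{S1986}
Z.~S\l{}odkowski, \emph{Local maximum property and $q$-plurisubharmonic functions in uniform algebras}, J. Math. Anal. Appl. \textbf{115} (1986), 105--130.

\bibitem{T1944}
M.~Tsuji, \emph{Theory of meromorphic functions in a neighbourhood of a closed set of capacity zero}, Japan. J. Math. \textbf{19} (1944), 139--154.

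\bibitem{W2023}
A.~J. Wilkie, \emph{Analytic continuation and Zilber's quasiminimality conjecture}, arXiv:2306.14562.

\bibitem{W1969}
H.~Wu, \emph{Remarks on the first main theorem in equidistribution theory.~III}, J. Differential Geometry \textbf{3} (1969), 83--94.

\end{thebibliography}

\end{document}
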